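\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\setlist[enumerate,1]{label={(\roman*)}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ret}{\mathrm{Ret}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{Lamplighter groups are polynomially flexibly stable in permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Levit and Lubotzky proved that the lamplighter group is stable in permutations, by an argument that gives no bounds. Dogon and Vidick recently obtained polynomial bounds for unitary matrices, and left open whether effective bounds can be found for permutations. We settle this problem by a tiling method. If two permutations satisfy the first $C/\kappa$ lamplighter relations up to an error $\kappa^4/C$, then they are $\kappa$-close to an action of the lamplighter group on a slightly larger set. The number of relations is optimal up to a constant. If the set may not be enlarged, the same relations suffice, but the admissible error is $\exp(-\Theta(1/\kappa))$. We also prove polynomial flexible stability of $A\wr\ZZ^d$ for every finite abelian group $A$ and every $d$.
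\end{abstract}

\section{Introduction}

Two permutations $a,t\in\Sym(n)$ define an action of the lamplighter group $\ZZ/2\wr\ZZ$ exactly when they solve the infinite system
\[
a^2=1,\qquad [a,t^jat^{-j}]=1\quad(j=1,2,\dotsc).
\]
Suppose that we examine only the equations with $j\le M$, and find that each of them fails on at most $\epsilon n$ points. By a theorem of Levit and Lubotzky \cite{LL}, if $M$ is large enough and $\epsilon$ is small enough in terms of $\kappa>0$, then changing $\kappa n$ values of $a$ and $t$ yields a solution of the whole system. Their proof does not say how large $M$, or how small $\epsilon$, should be.

For unitary matrices and the Hilbert--Schmidt norm, Dogon and Vidick \cite{DV} showed that $M$ and $1/\epsilon$ may be polynomial in $1/\kappa$. They point out that their methods do not seem to give an effective bound for permutations. Here we supply such bounds. The answer depends on whether a few points may be added to the set being permuted. If they may, then
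\[
M\asymp \kappa^{-1}\qquad\text{and}\qquad\epsilon\asymp\kappa^{4}
\]
suffice. If they may not, the same $M$ works, but $\epsilon$ must be exponentially small in $1/\kappa$, and this is enough. In both cases the order of $M$ is the best possible.

Our method comes from the work of Becker and Mosheiff on abelian groups \cite{BM}. We cut an almost action into tiles with small boundary, whose shapes follow the short periods of the action, and close each tile into a finite action. This also handles lamplighters over $\ZZ^d$.

Section \ref{ss:defs} contains the definitions and Section \ref{ss:results} the results. Section \ref{ss:testing} gives a consequence in property testing, and Section \ref{ss:previous} describes earlier work and what we take from it.

\subsection{Almost actions of lamplighter groups}\label{ss:defs}

Fix a nontrivial finite abelian group $A$ and an integer $d\ge1$. All constants, including those implied by asymptotic notation, depend only on $A$ and $d$. Let
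\[
\Gamma=A\wr\ZZ^d=N\rtimes\ZZ^d,\qquad N=\bigoplus_{\ZZ^d}A.
\]
We write $N$ multiplicatively, identify $A$ with its copy at the origin, and let $\sigma^u$ be the shift of $N$ by $u\in\ZZ^d$. For $I\subseteq\ZZ^d$, let $V_I\le N$ consist of the elements supported in $I$. Put $B_r=\{u\in\ZZ^d\mid\|u\|_\infty\le r\}$ and $V_r=V_{B_r}$.

Let $F$ be the free group on the set $S=A\sqcup\{t_1,\dotsc,t_d\}$, and let $t^u$ denote the word $t_1^{u_1}\cdots t_d^{u_d}$. Let $E_M\subseteq F$ consist of the three-letter relators of the multiplication table of $A$, the commutators $[t_i,t_j]$, and the words
\[
[a,\;t^u\,b\,(t^u)^{-1}]\qquad(a,b\in A,\ 0\ne u\in B_M).
\]
The union of the sets $E_M$ presents $\Gamma$, so we regard $\Gamma$-sets as $F$-sets.

\begin{defn}
A finite $F$-set $X$ is an \emph{$(M,\epsilon)$-almost action} if each word in $E_M$ moves at most $\epsilon|X|$ points.
\end{defn}

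\begin{defn}
An $F$-set $Z$ is \emph{$\kappa$-close} to a finite $F$-set $X$ if $Z\supseteq X$ as sets, $|Z|\le(1+\kappa)|X|$, and the two actions of each $s\in S$ agree on all but $\kappa|X|$ points of $X$. If $Z$ is also a $\Gamma$-set, it is a \emph{$\kappa$-correction} of $X$. The correction is \emph{strict} if $|Z|=|X|$.
\end{defn}

Strict corrections correspond to stability in permutations, and general ones to flexible stability \cite{BL}. We call $M$ the \emph{radius}. Two simple estimates are used throughout. In an $(M,\epsilon)$-almost action, a product of $m$ conjugates of elements of $E_M^{\pm1}$ moves at most $m\epsilon|X|$ points. If $Z$ is $\kappa$-close to $X$, then the two actions of a word of length $m$ agree on all but $m\kappa|X|$ points of $X$.

\subsection{Quantitative stability}\label{ss:results}

In the next three theorems, $0<\kappa<1$ and $C$ is a sufficiently large constant.

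\begin{thm}\label{thm:one}
Let $d=1$. Every $(M,\epsilon)$-almost action with $M\ge C/\kappa$ and $\epsilon\le\kappa^4/C$ has a $\kappa$-correction.
\end{thm}

\begin{thm}\label{thm:general}
Let $d\ge2$. Every $(M,\epsilon)$-almost action with $M\ge C\kappa^{-(4d+3)}$ and $\epsilon\le\kappa^{(4d+3)(2d+4)}/C$ has a $\kappa$-correction.
\end{thm}

Extra points are needed only for small sets.

\begin{thm}\label{thm:strict}
Put $\beta=1$ if $d=1$, and $\beta=d(4d+3)$ otherwise. In Theorems \ref{thm:one} and \ref{thm:general}, the almost action $X$ has a strict $\kappa$-correction if, in addition, either $|X|\ge\exp(C\kappa^{-\beta})$ or $\epsilon\le\exp(-C\kappa^{-\beta})$.
\end{thm}

In the other direction, we prove two lower bounds.

\begin{thm}\label{thm:lower}
Let $d\ge1$.
\begin{enumerate}
\item For every $M$ there is an $(M,0)$-almost action that has no $\kappa$-correction with $\kappa<1/(4M+8)$.
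\item Let $q$ be a prime dividing $|A|$. There is $c>0$ such that for every large $s$ there is an $F$-set of size $q^s-1$ in which each word of $\bigcup_ME_M$ moves at most four points, and which has no strict $cs^{-1/d}$-correction.
\end{enumerate}
\end{thm}

By (ii), strict corrections require $\epsilon\le\exp(-\Omega(\kappa^{-d}))$, however many relations are examined. So for $d=1$ the optimal radius is $\Theta(1/\kappa)$, and the optimal error for strict corrections is $\exp(-\Theta(1/\kappa))$.

\subsection{Application to property testing}\label{ss:testing}

Take $M$ and $\epsilon$ at the thresholds in Theorem \ref{thm:one} or \ref{thm:general}, and evaluate each word of $E_M$ at $\lceil2/\epsilon\rceil$ random points. A $\Gamma$-set always passes this test. An $F$-set with no $\kappa$-correction fails with probability at least $1-e^{-2}$. The number of queries to the permutations and their inverses is polynomial in $1/\kappa$, and is $O(\kappa^{-6})$ when $d=1$. On sets of size at least $\exp(C\kappa^{-\beta})$, the same test detects the absence of a strict correction.

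\subsection{Previous work}\label{ss:previous}

Abelian groups are stable in permutations by \cite{AP}, with a polynomial rate by \cite{BM}. Stability of $A\wr\ZZ^d$ was proved in \cite{LL}, through the criterion of \cite{BLT} in terms of invariant random subgroups. We use neither \cite{LL} nor \cite{BLT}. Quantitative stability of infinitely presented groups is developed in \cite{DLV} for unitary matrices and in \cite{Br} for permutations; the latter constructs groups whose stability is arbitrarily poor.

The closest result to ours is that of Dogon and Vidick \cite{DV}. For $d=1$ and the Hilbert--Schmidt norm, they obtain $M=O(\kappa^{-21})$ and $\epsilon=\Omega(\kappa^7/M^2)$, along with a linear lower bound on the radius. They use marker sets and Kakutani--Rokhlin towers in the dual group of $N$. We use such towers as well, but our markers must be built from orbits of lamps rather than from characters. We know of no earlier effective bound for permutations, and of none in either metric for $d\ge2$.

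From \cite{BM} we take the scheme of tiling and closing up, which has its origin in \cite{OW}, the choice of tile shapes (Section \ref{ss:shapes}), and the idea of deleting a point to obtain a lower bound (see also \cite{BL}). Three difficulties are absent from the abelian case. First, our tiles have exponential size, so with a polynomial error every tile may contain violations. We deal with this using a theorem of Becker and Chapman \cite{BC}. Second, a period of one point need not be a period of its neighbors. Lemmas \ref{lem:returns} and \ref{lem:scale}, the main new steps, address this. Third, the greedy packing of \cite{BM} relies on volume doubling, which $\Gamma$ lacks. We place tiles at local minima of a random order instead, a device known from string algorithms \cite{SWA} and from random partitions of metric spaces \cite{CKR}.

\section{Rounding the lamps}\label{sec:round}

We first make the lamps in a large box act exactly. We use the following case of the stability theorem of Becker and Chapman for amenable groups.

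\begin{thm}[{\cite[Theorem 1.2]{BC}}]\label{thm:BC}
There is an absolute constant $C_0$ with the following property. Let $G$ be a finite group, $X$ a finite set and $f:G\to\Sym(X)$ a map such that $f(g)f(h)$ and $f(gh)$ differ on at most $\eta|X|$ points for all $g,h\in G$. Then $G$ acts on a set $Y\supseteq X$, with $|Y|\le(1+C_0\eta)|X|$, so that each $g\in G$ agrees with $f(g)$ on all but $C_0\eta|X|$ points of $X$.
\end{thm}

\begin{prop}\label{prop:round}
Let $X$ be a $(2K,\epsilon)$-almost action, $K\ge1$. Put $\eta=K^2\epsilon$ if $d=1$ and $\eta=K^{2d+2}\epsilon$ otherwise, and assume $\eta\le1$. Then there are a $V_K$-set $Y\supseteq X$, permutations $\tau_1,\dotsc,\tau_d$ of $Y$ and subsets $Y_1,\dotsc,Y_d\subseteq Y$ such that:
\begin{enumerate}
\item With $A$ acting through $V_K$ and $t_i$ acting as $\tau_i$, the $F$-set $Y$ is $O(\eta)$-close to $X$.
\item $Y_i$ is invariant under $G_i=V_{B_K\cap(B_K-e_i)}$, and $|Y\setminus Y_i|=O(\eta)|Y|$.
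\item $\tau_ivy=\sigma^{e_i}(v)\tau_iy$ for all $v\in G_i$ and $y\in Y_i$.
\end{enumerate}
\end{prop}

\begin{proof}
For $v\in V_K$, let $f(v)=\prod_{u\in B_K}t^uv(u)(t^u)^{-1}\in F$, with the factors in a fixed order. Consider the words
\[
f(v)f(v')f(vv')^{-1},\qquad f(a)a^{-1}\ \ (a\in A),\qquad t_if(v)t_i^{-1}f(\sigma^{e_i}v)^{-1}\ \ (v\in G_i).
\]
Each is reduced to the empty word by $O(K^{2d})$ steps, each of which swaps two factors, applies the multiplication table of $A$, or sorts a conjugating word. A step costs $O(1)$ relators of $E_{2K}$ involving $A$ and $O(K^2)$ relators $[t_i,t_j]$. The latter are not needed when $d=1$. So each of these words moves $O(\eta)|X|$ points.

Theorem \ref{thm:BC} now gives a $V_K$-set $Y$. Extend $t_i$ to $Y$ by the identity. For each $v\in G_i$, the equality $t_ivy=\sigma^{e_i}(v)t_iy$ fails for $O(\eta)|Y|$ points $y$. We correct $t_i$ by a majority vote. Put
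\[
w(y,z)=\Pr_{v\in G_i}\left[t_ivy=\sigma^{e_i}(v)z\right].
\]
This matrix is doubly stochastic, and $w(vy,\sigma^{e_i}(v)z)=w(y,z)$ for $v\in G_i$. Hence the pairs with $w(y,z)>1/2$ form the graph of an injection $\tau_i$, whose domain $Y_i$ is $G_i$-invariant and which satisfies (iii). The average of $1-w(y,t_iy)$ over $y$ is $O(\eta)$. By Markov's inequality, all but $O(\eta)|Y|$ points $y$ lie in $Y_i$ and satisfy $\tau_iy=t_iy$. Extend $\tau_i$ arbitrarily to a permutation of $Y$.
\end{proof}

\section{Lamplighters over $\ZZ$ have linear stability radius}\label{sec:one}

In this section $d=1$. We write $t=t_1$ and $\sigma=\sigma^1$.

\subsection{Proof plan}

The main step concerns sets in which finitely many relations hold exactly.

\begin{prop}\label{prop:radius}
Let $R\ge1$ be an integer and $X$ a $(10R,0)$-almost action. By changing $t$ on at most $4|X|/R$ points, one can turn $X$ into a $\Gamma$-set whose orbits have at most $R|V_{5R}|$ points.
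\end{prop}

We cut the cycles of $t$ into segments of length at most $R$, and close each segment into a cycle. This gives a $\Gamma$-set as long as the set of cuts is $V_R$-invariant. To ensure invariance, we place the cuts by looking only at the $V_{2R}$-orbits visited by a cycle. Few cuts are needed if a cycle rarely returns to the same $V_{2R}$-orbit within $R$ steps. Section \ref{ss:returns} shows that this is so, except on components that are already $\Gamma$-sets. Section \ref{ss:cut} makes the cuts, and Section \ref{ss:complete} reduces Theorem \ref{thm:one} to the proposition.

\subsection{Short returns are rare}\label{ss:returns}

Fix $X$ as in Proposition \ref{prop:radius}. The abelian group $V_{5R}$ acts on $X$, with $\sigma^j(a)$ acting as $t^jat^{-j}$. Moreover, $t^jvx=\sigma^j(v)t^jx$ whenever $v,\sigma^j(v)\in V_{5R}$. Call an $F$-orbit \emph{finished} if it is a $\Gamma$-set with at most $R|V_{5R}|$ points. Recall that a transitive abelian permutation group is its own centralizer.

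\begin{lem}\label{lem:saturate}
Let $1\le g\le R$ and $t^gz\in V_{4R}z$. Let $I$ be an interval with $|I|\ge g$ and $I\cup(I+g)\subseteq B_{5R}$. If $V_{I\cup(I+g)}z=V_Iz$, then the $F$-orbit of $z$ is finished.
\end{lem}

\begin{proof}
The points $z$ and $t^gz$ have the same stabilizer in $V_{5R}$. So, whenever $J$ and $J+g$ lie in $B_{5R}$,
\[
|V_{J+g}z|=|V_{J+g}t^gz|=|t^gV_Jz|=|V_Jz|.
\]
Consider the translates $I+jg$ contained in $B_{5R}$. By the last identity and the hypothesis, each of them, and each union of two consecutive ones, gives an orbit of $z$ of the same size. Hence they all give the same orbit $O$. These translates cover $B_{4R}$, so $t^gz\in O$ and $t^gO=V_{I+g}t^gz=O$.

The images of $V_I$ and $V_{I+g}$ in $\Sym(O)$ are transitive, abelian and commute with each other. So they are the same group $\bar V$, and $t^g$ normalizes $\bar V$. Every $t^jat^{-j}$ is conjugate, by a power of $t^g$, to such an element with $j\in I$. Therefore all of these elements preserve $O$ and act on it through $\bar V$. They thus commute on $\bigcup_{i=0}^{g-1}t^iO$, which is the $F$-orbit of $z$.
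\end{proof}

For $1\le p\le R$, let $\Ret_p=\{x\in X\mid t^px\in V_{2R}x\}$.

\begin{lem}\label{lem:returns}
If $X$ has no finished orbit, then $\sum_{p=1}^R|\Ret_p|\le|X|/2$.
\end{lem}

\begin{proof}
Let $O$ be a $V_{3R}$-orbit, and let $h$ be the number of $V_{2R}$-orbits in it. Let $m$ be the number of $p$ for which $\Ret_p$ meets $O$, and suppose that $m\ge1$. We show that $|\Ret_p\cap O|\le|O|/h$ and that $h\ge2^m$. Since $m2^{-m}\le1/2$, summing over $O$ proves the lemma.

Let $x\in\Ret_p\cap O$. For $w\in V_{3R}$,
\begin{equation}\label{eq:shift}
t^pwx=\sigma^p(w)t^px\in\sigma^p(w)V_{2R}x.
\end{equation}
Let $U\le V_{4R}$ be the stabilizer of the set $V_{2R}x$, and define a homomorphism $\varphi:V_{3R}\to V_{4R}$ by $\varphi(w)=\sigma^p(w)w^{-1}$. By \eqref{eq:shift}, $wx\in\Ret_p$ if and only if $\varphi(w)\in U$. Modulo the image of $\varphi$, any lamp in $B_{3R}$ can be moved into $B_{2R}$ by steps of length $p$. As $V_{2R}\le U$, this gives $V_{3R}\le\varphi(V_{3R})U$. Thus
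\[
[V_{3R}:\varphi^{-1}(U)]=|\varphi(V_{3R})U/U|\ge|V_{3R}U/U|=h,
\]
which is the first claim.

By \eqref{eq:shift}, $t^pO$ lies in the single $V_{4R}$-orbit $V_{4R}O$ for each of our $m$ values of $p$, and also for $p=0$. Two of these $m+1$ values, say $p'<p$, have difference $g\le R/m$. Take $z\in t^{p'}O$. Then $z$ and $t^gz$ both lie in $V_{4R}O$. Put $I_i=[-2R,2R+ig]$. By Lemma \ref{lem:saturate}, the orbits $V_{I_0}z\subseteq\dots\subseteq V_{I_m}z$ are distinct, so each is at least twice as large as the previous one. Hence $|V_{3R}z|\ge2^m|V_{2R}z|$. Since $z$ and the points of $O$ have the same stabilizer in $V_{4R}$, we get $h\ge2^m$.
\end{proof}

\subsection{Cutting into towers}\label{ss:cut}

\begin{proof}[Proof of Proposition \ref{prop:radius}]
We leave the finished orbits unchanged, and so may assume that there are none. Write $c(x)=V_{2R}x$, and order the $V_{2R}$-orbits uniformly at random. Let $j(x)$ be the first $j\in\{0,\dotsc,R-1\}$ at which $c(t^jx)$ is least, and put
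\[
T=\{t^{j(x)}x\mid x\in X\}.
\]
Any $R$ consecutive points $x,tx,\dotsc,t^{R-1}x$ include a point of $T$. Membership of $y$ in $T$ depends only on the orbits $c(t^iy)$ with $|i|<R$, so $T$ is $V_R$-invariant.

We bound $|T|$. Write $y\in T$ as $t^{j(x)}x$ with $j(x)$ as small as possible. Then $j(tx)\ne j(x)-1$, so $|T|$ is at most the number of points $x$ with this property. For such $x$, the least of $c(x),\dotsc,c(t^Rx)$ equals $c(x)$ or $c(t^Rx)$. This event has probability at most $2/\nu(x)$, where $\nu(x)$ is the number of distinct orbits in the list. By the Cauchy--Schwarz inequality,
\[
\frac1{\nu(x)}\le\frac{|\{(i,j)\mid0\le i,j\le R,\ c(t^ix)=c(t^jx)\}|}{(R+1)^2}.
\]
Summing over $x$ and using Lemma \ref{lem:returns}, we obtain
\[
\mathbb E|T|\le\frac2{R+1}\Big(|X|+2\sum_{p=1}^R|\Ret_p|\Big)\le\frac{4|X|}{R}.
\]
Fix an order for which $|T|\le4|X|/R$.

For $1\le\ell\le R$, let $T_\ell$ be the set of points of $T$ whose first return time to $T$ under $t$ is $\ell$. The sets $t^jT_\ell$, $0\le j<\ell\le R$, partition $X$. If $v\in V_{(-\ell,0]}$ and $0\le j\le\ell$, then $\sigma^j(v)\in V_R$. Hence $T_\ell$ is $V_{(-\ell,0]}$-invariant.

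For $y\in T_\ell$, redefine $t$ to send $t^{\ell-1}y$ to $y$. This changes at most $|T|$ values. Identify the original point $t^jy$, $0\le j<\ell$, with $(j,y)$. The new $t$ adds $1$ to $j$ modulo $\ell$, and $a(j,y)=(j,\sigma^{-j}(a)y)$. So every conjugate of $a$ by a power of the new $t$ preserves each level $\{j\}\times T_\ell$, and acts on it as an element of $V_{(-\ell,0]}$. These conjugates commute, and we have a $\Gamma$-set. Its orbits have at most $R|A|^R$ points.
\end{proof}

\subsection{Proof of Theorem \ref{thm:one}}\label{ss:complete}

The group presented by $E_{2K}$ is virtually free, and so it is stable by \cite{LaL}. We need polynomial dependence on $K$, which we obtain by adding points.

\begin{lem}\label{lem:complete}
If $X$ is a $(2K,\epsilon)$-almost action and $K^2\epsilon\le1$, then some $(2K,0)$-almost action is $O(K^3\epsilon)$-close to $X$.
\end{lem}

\begin{proof}
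Take $Y$, $Y_1$, $\tau=\tau_1$ and $G=G_1=V_{[-K,K-1]}$ from Proposition \ref{prop:round}. A $V_K$-set $Z$ gives two $G$-sets: $Z^-$, on which $v$ acts as $v$, and $Z^+$, on which $v$ acts as $\sigma(v)$. The map $\tau$ is an isomorphism from $Y_1\subseteq Y^-$ to $\tau Y_1\subseteq Y^+$. The complements are $G$-sets $U\subseteq Y^-$ and $W\subseteq Y^+$, of a common size $s=O(K^2\epsilon)|X|$.

Make $U$ an $N$-set by letting the lamps outside $[-K,K-1]$ act trivially. Let $U_j$ be a copy of $U$ on which $v\in V_K$ acts as $\sigma^j(v)$. Then $U_0^-=U$ and $U_j^+\cong U_{j+1}^-$. For $|j|=2K$, the $G$-set $U_j^-$ is the trivial $G$-set $\mathbf 1_s$ of size $s$. Define $W_j$ in the same way, and put
\[
Z_1=\coprod_{j=-2K}^{-1}U_j,\qquad Z_2=\coprod_{j=0}^{2K-1}W_j.
\]
Then
\[
U\sqcup Z_1^-\sqcup Z_2^-\;\cong\;Z_1^+\sqcup\mathbf 1_s\sqcup Z_2^-\;\cong\;W\sqcup Z_1^+\sqcup Z_2^+.
\]
So $\tau|_{Y_1}$ extends to a permutation $t$ of $Y\sqcup Z_1\sqcup Z_2$ with $tv=\sigma(v)t$ for all $v\in G$. Now $t^jat^{-j}$ acts as $\sigma^j(a)$ for $|j|\le K$, and so all of $E_{2K}$ holds. We have added $4Ks$ points to $Y$ and changed at most $s$ values of $\tau$.
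\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Let $R=\lceil C_1/\kappa\rceil$ and $K=5R$. Lemma \ref{lem:complete} and Proposition \ref{prop:radius} give an $O(R^3\epsilon+1/R)$-correction. Choose the constant $C_1$, and then $C$, large enough.
\end{proof}

\section{Lamplighters over $\ZZ^d$ are polynomially flexibly stable}\label{sec:general}

Fix an integer $\ell\ge3$, which will be the side length of the tiles. Put
\[
r_j=(18d^2)^j\ell^2,\quad R=r_{d+1},\quad\Delta=2dR,\quad L=\ell\Delta^{2d+1},\quad K=L+2\Delta+1.
\]
Thus $\Delta=\Theta(\ell^2)$ and $K=\Theta(\ell^{4d+3})$. Let $X$ be a $(2K,\epsilon)$-almost action with $\epsilon\le K^{-(2d+4)}$, and apply Proposition \ref{prop:round}. Then $\eta\le K^{-2}$. Write $\tau^u=\tau_1^{u_1}\cdots\tau_d^{u_d}$. We shall prove the following.

\begin{prop}\label{prop:tiling}
The $F$-set $Y$ has a strict $O(1/\ell)$-correction whose orbits have size $\exp(O(K^d))$.
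\end{prop}

\subsection{Proof plan}

For $d\ge2$ an action may be periodic in some directions and not in others, so the dichotomy of Section \ref{ss:returns} is not available. We use three tools instead.

\paragraph{Tool A (Lemmas \ref{lem:scale} and \ref{lem:periods}).} This finds a scale $k$ at which a typical $V_k$-orbit has a well-defined set of short periods, shared with the nearby orbits.

\paragraph{Tool B (Lemma \ref{lem:shapes}).} This turns the set of periods into a lattice $\Lambda$ and a parallelotope $P$ whose image in $\ZZ^d/\Lambda$ has small boundary.

\paragraph{Tool C (Lemma \ref{lem:close}).} This closes a tile of shape $P$ into a $\Gamma$-set.

\medskip
In Section \ref{ss:algorithm}, a random order on the $V_k$-orbits selects disjoint tiles that cover most of $Y$.

\subsection{Tool A: Choosing a scale}

Call $y\in Y$ \emph{regular} if, for all $u,u'\in B_\Delta$ and $v\in V_L$,
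\begin{align}
\tau^uvy&=\sigma^u(v)\tau^uy,\label{eq:R1}\\
\tau^u\tau^{u'}vy&=\tau^{u+u'}vy.\label{eq:R2}
\end{align}
The set of regular points is $V_L$-invariant.

\begin{lem}\label{lem:regular}
All but $O(\ell^{-1}\Delta^{-d})|Y|$ points are regular.
\end{lem}

\begin{proof}
There are $O(\Delta^{2d})$ words of the forms $\tau^u\tau^{u'}$ and $\tau^{u+u'}$, each of length $O(\Delta)$. Let $w$ be one of them. For all but $O(\Delta\eta)|Y|$ points $y$, the path from $y$ along $w$ uses only edges $(z,\tau_iz)$ with $z\in Y_i$, in either direction. Since $L+2\Delta<K$, Proposition \ref{prop:round}(iii) then gives $wvy=\sigma^{u+u'}(v)wy$ for all $v\in V_L$ simultaneously.

Each $[\tau_i,\tau_j]$ moves $O(\eta)|Y|$ points, so $\tau^u\tau^{u'}y=\tau^{u+u'}y$ for all but $O(\Delta^2\eta)|Y|$ points. A point that avoids all these exceptions is regular. Finally, $\Delta^{2d+2}\eta\le\Delta^{2d+2}L^{-2}\le\ell^{-1}\Delta^{-d}$.
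\end{proof}

For $k\le K$ and $\lambda\in B_\Delta$, let $\Ret(k,\lambda)=\{y\mid\tau^\lambda y\in V_ky\}$. This set increases with $k$.

\begin{defn}
Let $k\le L$. A $V_k$-orbit $O$ is \emph{settled} if its points are regular and, for each $\lambda\in B_\Delta$, either $\tau^\lambda O=O$ or $O\cap\Ret(k+\Delta,\lambda)=\emptyset$.
\end{defn}

\begin{lem}\label{lem:scale}
There is $k\in[\Delta,L]$ such that all but $O(\ell^{-1}\Delta^{-d})|Y|$ points lie in settled $V_k$-orbits.
\end{lem}

\begin{proof}
Among the $\ell\Delta^{2d}$ values $k=\Delta,2\Delta,\dotsc,L$ there is one with
\begin{equation}\label{eq:gap}
\sum_{\lambda\in B_\Delta}|\Ret(k+\Delta,\lambda)\setminus\Ret(k,\lambda)|\le\frac{|B_\Delta|\,|Y|}{\ell\Delta^{2d}}.
\end{equation}
Let $O$ be a $V_k$-orbit of regular points which is not settled, as witnessed by $\lambda$. Some point of $O$ lies in $\Ret(k+\Delta,\lambda)$. By \eqref{eq:R1} and the inclusion $\sigma^\lambda(V_k)\le V_{k+\Delta}$, all points of $O$ do.

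Suppose that $y\in O\cap\Ret(k,\lambda)$ and $v\in V_k$. By \eqref{eq:R1}, $vy\in\Ret(k,\lambda)$ if and only if $\sigma^\lambda(v)O=O$. This condition defines a subgroup of $V_k$, which is proper because $\tau^\lambda O\ne O$. So at most half of $O$ lies in $\Ret(k,\lambda)$, and $O$ contributes at least $|O|/2$ to the sum in \eqref{eq:gap}. Together with Lemma \ref{lem:regular}, this proves the claim.
\end{proof}

Fix this $k$ and write $c(y)=V_ky$. The \emph{period set} of a settled orbit $O$ is
\[
\Pi(O)=\{\lambda\in B_\Delta\mid\tau^\lambda O=O\}.
\]
By \eqref{eq:R2}, it contains $0$, is symmetric, and is closed under sums that stay in $B_\Delta$. Call $y$ \emph{good} if $c(\tau^uy)$ is settled for every $u\in B_R$.

\begin{lem}\label{lem:periods}
Let $y$ be good and $u,u'\in B_R$. Then $\Pi(c(\tau^uy))=\Pi(c(y))$. Moreover, $c(\tau^uy)=c(\tau^{u'}y)$ if and only if $u'-u\in\Pi(c(y))$.
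\end{lem}

\begin{proof}
Put $x=\tau^uy$. If $\lambda\in\Pi(c(y))$, then $\tau^\lambda y=vy$ for some $v\in V_k$, and
\[
\tau^\lambda x=\tau^u\tau^\lambda y=\sigma^u(v)x\in V_{k+\Delta}x.
\]
Since $c(x)$ is settled, $\lambda\in\Pi(c(x))$. The reverse inclusion follows in the same way from $y=\tau^{-u}x$. Finally, $\tau^{u'}y=\tau^{u'-u}x$, and this point lies in the settled orbit $c(x)$ exactly when $u'-u\in\Pi(c(x))$.
\end{proof}

\subsection{Tool B: From periods to parallelotopes}\label{ss:shapes}

This subsection adapts the lattice arguments of \cite[Sections 4.4--4.6]{BM}. We use two classical facts. First, a lattice of rank $m$ that contains $m$ independent vectors of norm at most $\rho$ has a basis of vectors of norm at most $m\rho$ \cite[Chapter V]{Ca}. The second is the Steinitz lemma \cite{GS}: for any norm on $\RR^d$, vectors of norm at most $\rho$ with sum zero can be ordered so that all partial sums have norm at most $d\rho$. It has the following consequence.
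\begin{quote}
$(*)$ If $\lambda\in B_r$ is a sum of vectors of $B_r$, then these vectors can be ordered so that all partial sums lie in $B_{2dr}$.
\end{quote}
To see this, append $-\lambda$, apply the lemma, and rotate the order cyclically so that $-\lambda$ comes last.

Suppose that $\calD\subseteq\ZZ^d$ and $J\subseteq\{1,\dotsc,d\}$ are such that $\calD$ and $(e_j)_{j\in J}$ together form a basis of $\RR^d$. Let $\pi(u)\in\RR^J$ be the $J$-coordinates of $u$ in this basis. Consider the points $u\in\ZZ^d$ whose $\calD$-coordinates lie in $[0,1)$. They represent each coset of $\Lambda=\langle\calD\rangle$ once. Among them, let $P$ consist of those with $\pi(u)\in[0,\ell)^J$, and $W_m$ of those with $\pi(u)\in[-m,m)^J$. Then $|W_m|=m^{|J|}|W_1|$ for every positive integer $m$, and $P$ is a set of coset representatives for
\[
\Lambda'=\Lambda\oplus\langle\ell e_j\mid j\in J\rangle.
\]

\begin{lem}\label{lem:shapes}
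For every period set $\Pi$ there are $\calD$ and $J$ as above, and $r\le R$, such that:
\begin{enumerate}
\item $\calD\subseteq\Pi\cap B_r=\Lambda\cap B_r$.
\item $P\subseteq W_{2\ell^2}\subseteq B_{r/6}$.
\item For each $i$, we have $p+e_i\in P+(\Lambda\cap B_r)$ for all but $2d|P|/\ell$ points $p\in P$.
\end{enumerate}
\end{lem}

\begin{proof}
The ranks of the $d+2$ lattices $\langle\Pi\cap B_{r_j}\rangle$, $0\le j\le d+1$, are nondecreasing and at most $d$. So they agree for some consecutive indices $j$ and $j+1$. Put $r=r_{j+1}$ and $\Lambda=\langle\Pi\cap B_r\rangle$. Then $\Lambda$ has a basis $\calD\subseteq B_{dr_j}$. Since $2dr\le\Delta$, fact $(*)$ gives $\Lambda\cap B_r\subseteq\Pi$, and (i) follows.

Choose $J$, of size $d-|\calD|$, to maximize the absolute determinant of $\calD$ together with $(e_i)_{i\in J}$. Points of $W_{2\ell^2}$ have norm at most $d^2r_j+2\ell^2\le r/6$, which is (ii). By Cramer's rule and maximality, $\|\pi(e_i)\|_\infty\le1$ for all $i$. So if $p\in P$ and $\pi(p)\in[1,\ell-1)^J$, then $p+e_i=p'+\lambda$ with $p'\in P$ and $\lambda\in\Lambda$. Here $\lambda\in B_r$ by (ii). Such points $p$ form a fraction $(1-2/\ell)^{|J|}$ of $P$, proving (iii).
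\end{proof}

Fix one such choice for every $\Pi$. Each settled orbit now comes with data $\calD,\Lambda,\Lambda',r,P,W_m$ that depend only on its period set.

\subsection{Tool C: Closing a tile}

\begin{lem}\label{lem:close}
Let $O$ be a settled orbit, and let $\Omega\subseteq O$ be invariant under $V_R$ and under $\tau^\lambda$ for $\lambda\in\calD$. Then $\Gamma$ acts on $P\times\Omega$ in such a way that the map $(p,y)\mapsto\tau^py$ commutes with $A$, and commutes with each $t_i$ at all but a $2d/\ell$ fraction of the points.
\end{lem}

\begin{proof}
By \eqref{eq:R2}, the permutations $\tau^\lambda|_O$, $\lambda\in\calD$, commute. They define a homomorphism $\theta:\Lambda\to\Sym(O)$ whose image preserves $\Omega$. If $\lambda\in\Lambda\cap B_r$, then writing $\lambda$ as a sum of elements of $\pm\calD$ and using $(*)$ and \eqref{eq:R2} gives $\theta(\lambda)=\tau^\lambda|_O$. Extend $\theta$ to $\Lambda'$ by $\theta(\ell e_j)=1$ for $j\in J$.

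Let $\bar V$ be the image of $V_k$ in $\Sym(O)$. For $\lambda\in\calD$ and $v\in V_k$, equation \eqref{eq:R1} shows that $\theta(\lambda)v\theta(\lambda)^{-1}$ is the restriction of $\sigma^\lambda(v)$ to $O$. It commutes with the transitive abelian group $\bar V$, and so belongs to it. Thus $\theta(\Lambda')$ normalizes $\bar V$.

Let $\ZZ^d$ and $A$ act on $P\times\Omega$ by
\[
t^u(p,y)=(p',\theta(\lambda)y),\qquad a(p,y)=(p,\sigma^{-p}(a)y),
\]
where $p+u=p'+\lambda$ with $p'\in P$ and $\lambda\in\Lambda'$. A conjugate of $a$ by an element of $\ZZ^d$ preserves each set $\{p\}\times\Omega$, and acts there as the restriction of a $\theta(\Lambda')$-conjugate of an element of $\bar V$. All these conjugates therefore commute, and we have an action of $\Gamma$.

The map commutes with $A$ by \eqref{eq:R1}. If $p+e_i=p'+\lambda$ with $p'\in P$ and $\lambda\in\Lambda\cap B_r$, then \eqref{eq:R2} gives $\tau_i\tau^py=\tau^{p'}\tau^\lambda y=\tau^{p'}\theta(\lambda)y$. Now apply Lemma \ref{lem:shapes}(iii).
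\end{proof}

\subsection{The tiling algorithm}\label{ss:algorithm}

Order the $V_k$-orbits uniformly at random. Suppose that $c(y)$ is settled, and use its data. Let $u(y)$ be the lexicographically first $u\in W_{\ell^2}$ for which $c(\tau^uy)$ is least. The \emph{address} of $y$ is the element of $P$ congruent to $-u(y)$ modulo $\Lambda'$. An \emph{anchor} is a good point $y$ such that $\tau^py$ has address $p$ for every $p\in P$. The points $\tau^py$ are then said to be \emph{covered}.

\begin{lem}\label{lem:cover}
A covered point has a unique expression $\tau^py$ with $y$ an anchor and $p\in P$. The expected number of points that are not covered is $O(|Y|/\ell)$.
\end{lem}

\begin{proof}
The point $\tau^py$ determines its address $p$, and hence determines $y$.

By Lemma \ref{lem:scale}, all but $O(|Y|/\ell)$ points $z$ have $c(\tau^uz)$ settled for every $u\in B_{2R}$. Fix such a point. By Lemmas \ref{lem:periods} and \ref{lem:shapes}(i), the orbits $c(\tau^uz)$, $u\in B_{r/2}$, all have the same data, and two of them coincide exactly when their indices agree modulo $\Lambda$. In particular, those with $u\in W_{\ell^2+\ell}$ are distinct. The least of these has its index $u_0$ in $W_{\ell^2-\ell}$ with probability
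\[
\Big(\frac{\ell-1}{\ell+1}\Big)^{|J|}\ge1-\frac{2d}\ell.
\]
We show that $z$ is covered in this event.

Let $w\in P-P$, so that $\|\pi(w)\|_\infty<\ell$. The set $w+W_{\ell^2}$ lies in $B_{r/2}$. Modulo $\Lambda$, it is contained in $W_{\ell^2+\ell}$ and contains $u_0$. Hence $u(\tau^wz)\equiv u_0-w$ modulo $\Lambda$, and the address of $\tau^wz$ is congruent to $w-u_0$ modulo $\Lambda'$.

Take $p_0\in P$ congruent to $-u_0$ modulo $\Lambda'$, and put $y=\tau^{-p_0}z$. By \eqref{eq:R2}, $\tau^uy=\tau^{u-p_0}z$ for $u\in B_R$. So $y$ is good, $\tau^py$ has address $p$ for every $p\in P$, and $z=\tau^{p_0}y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tiling}]
Fix an order for which $O(|Y|/\ell)$ points are not covered. Call the family $(c(\tau^uy))_{u\in B_R}$ the \emph{view} of $y$. The view determines whether $y$ is good. By \eqref{eq:R2} and the inclusion $P+W_{\ell^2}\subseteq B_R$, it also determines whether $y$ is an anchor.

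Let $\Omega$ be the set of all points that share the view of a given anchor. It consists of anchors and lies in one settled orbit. It is $V_R$-invariant by \eqref{eq:R1}, because $2R\le k$. For $y\in\Omega$, $\lambda\in\calD$ and $u\in B_R$, Lemma \ref{lem:periods} gives $\tau^u\tau^\lambda y=\tau^\lambda\tau^uy\in c(\tau^uy)$. So $\Omega$ is invariant under $\tau^\lambda$ as well, and Lemma \ref{lem:close} makes $P\times\Omega$ a $\Gamma$-set.

By Lemma \ref{lem:cover}, the maps $(p,y)\mapsto\tau^py$ identify the disjoint union of these $\Gamma$-sets, over all views of anchors, with the set of covered points. Transport the action to this set, and let $\Gamma$ fix the other points of $Y$. Each generator is changed on $O(|Y|/\ell)$ points, and each orbit has at most $|B_R||V_k|=\exp(O(K^d))$ points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Take $\ell=\lceil C_1/\kappa\rceil$ for a large constant $C_1$. If $C$ is large enough, then $M\ge2K$ and $\epsilon\le K^{-(2d+4)}$. Propositions \ref{prop:round} and \ref{prop:tiling} give a $\kappa$-correction.
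\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strict}]
Apply the proof of Theorem \ref{thm:one} or \ref{thm:general} with $\kappa/3$ in place of $\kappa$. The orbits of the resulting correction $Z$ have size at most $\Xi=\exp(O(\kappa^{-\beta}))$. Both proofs add no points when $\epsilon=0$.

Suppose that $|X|\ge3\Xi/\kappa$. Choose a union $Z_0$ of orbits of $Z$ with $|Z\setminus X|\le|Z_0|\le|Z\setminus X|+\Xi$. There is an injection $Z\setminus Z_0\to X$ that is the identity on $X\setminus Z_0$. Transport the action along it, and let $\Gamma$ fix the remaining points of $X$. Each generator now differs from its original action on at most $\kappa|X|/3+|Z_0|\le\kappa|X|$ points.

Suppose that $|X|<3\Xi/\kappa$. For large $C$, the hypothesis then forces $\epsilon|X|<1$. So $X$ is an $(M,0)$-almost action, and no points are added.
\end{proof}

\section{Lower bounds on the radius and on the error}

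We now prove Theorem \ref{thm:lower}. Fix a prime $q$ dividing $|A|$, a surjective homomorphism $\chi:A\to(\FF_q,+)$, and an element $a_0\in A$ of $q$-power order with $\chi(a_0)=1$.

\begin{proof}[Proof of Theorem \ref{thm:lower}(i)]
Let $G=\mathrm{SL}_2(\FF_q)$. Let $\varphi_0(a)$ and $\varphi_1(a)$ be the upper and lower unitriangular matrices with off-diagonal entry $\chi(a)$. Put $X=\ZZ/(2M+2)\times G^{M+1}$. Let $t_1$ add $1$ to the first coordinate, and let the other $t_i$ act trivially. At a point with first coordinate $i(M+1)+j$, where $i\in\{0,1\}$ and $0\le j\le M$, let $a$ multiply the $j$-th copy of $G$ by $\varphi_i(a)$.

All of $E_M$ holds in $X$. The word $[a_0,t_1^{M+1}a_0t_1^{-M-1}]$ has length $4M+8$ and moves every point, whereas it acts trivially on a $\Gamma$-set. So a $\kappa$-correction has $(4M+8)\kappa\ge1$.
\end{proof}

For (ii), we delete a point from an affine action over a finite field. The field generator is chosen by a counting argument of Gilbert--Varshamov type. Let $\Tr:\FF_{q^s}\to\FF_q$ be the trace.

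\begin{lem}\label{lem:code}
There is $\gamma>0$ such that for every large $s$ there is $\alpha\in\FF_{q^s}^\times$ with the following property. For every $\xi\ne0$, at least $2\gamma s$ entries of the word $(\Tr(\xi\alpha^j))_{0\le j<2s}$ are nonzero.
\end{lem}

\begin{proof}
Suppose that $\alpha$ has degree $s$ over $\FF_q$ and $\xi\ne0$. The matrix $(\Tr(\xi\alpha^{i+j}))_{0\le i,j<s}$ is invertible, since the trace form is nondegenerate. The coefficients of the minimal polynomial of $\alpha$ solve a linear system with this matrix, whose right-hand side is also read off from the word. So each word arises from at most $s$ such elements $\alpha$. For small $\gamma$, at most $q^{s/2}$ words have fewer than $2\gamma s$ nonzero entries. For large $s$, there are at least $q^s/2>sq^{s/2}$ elements of degree $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}(ii)]
Let $m=\lceil(2s)^{1/d}\rceil$, and take $\alpha$ from Lemma \ref{lem:code}. The formulas
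\[
t_ix=\alpha^{m^{i-1}}x,\qquad ax=x+\chi(a)
\]
define an action of $\Gamma$ on $\FF_{q^s}$. Let $X=\FF_{q^s}\setminus\{0\}$, with the same formulas, except that $a$ sends $-\chi(a)$ to $\chi(a)$ when $\chi(a)\ne0$. Each relator has at most four letters from $A^{\pm1}$, and each such letter has at most one exceptional point. So each relator moves at most four points of $X$.

Suppose that $X$ has a strict $\kappa$-correction. In it, the orbits of the $q$-primary part of $N$ have sizes that are powers of $q$. These sizes are smaller than $q^s$, and hence at most $q^s/2$. So some union $T$ of these orbits satisfies $1/4\le|T|/q^s\le3/4$.

Let $0\le j<2s$, and let $u\in\ZZ^d$ be the vector of base-$m$ digits of $j$. The word $t^ua_0(t^u)^{-1}$ has length at most $2dm$. It preserves $T$ in the correction, and in $X$ it acts as $x\mapsto x+\alpha^j$ at all points but one. Therefore
\[
q^{-s}\,|(T+\alpha^j)\triangle T|\le4dm\kappa+2q^{-s}.
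\]
On the other hand, let $\hat T(\xi)$ be the normalized Fourier coefficients of the indicator function of $T$. Then $\sum_{\xi\ne0}|\hat T(\xi)|^2\ge3/16$. By Parseval's identity and Lemma \ref{lem:code}, the average of the left-hand side over $j$ is
\[
\sum_{\xi\ne0}|\hat T(\xi)|^2\cdot\frac1{2s}\sum_{j=0}^{2s-1}\left|e^{2\pi i\Tr(\xi\alpha^j)/q}-1\right|^2\ge\frac3{16}\cdot\gamma\cdot\frac{16}{q^2}.
\]
For large $s$, it follows that $\kappa=\Omega(1/m)=\Omega(s^{-1/d})$.
\end{proof}

\section{Discussion}

For $A\wr\ZZ$, we determined the radius up to a constant factor, and the error for strict corrections up to a constant in the exponent. We do not know the best exponent that can replace $4$ in Theorem \ref{thm:one}. One power of $\kappa$ is the target accuracy, two come from Proposition \ref{prop:round}, and one from Lemma \ref{lem:complete}.

For $d\ge2$, the exponent of the radius lies between $1$ and $4d+3$, and the best $\beta$ in Theorem \ref{thm:strict} lies between $d$ and $d(4d+3)$. Most of the loss occurs in Lemma \ref{lem:scale}. An analogue of Lemma \ref{lem:returns} for $\ZZ^d$ would be the natural first step towards closing these gaps.

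Finally, one may ask for polynomial flexible stability of $\ZZ\wr\ZZ$. Proposition \ref{prop:radius} uses the finiteness of $A$ only to bound the sizes of orbits. Proposition \ref{prop:round} needs it in an essential way, since it requires every element of $V_K$ to be a short word.

\end{document}
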